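\documentclass[a4paper]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{bbm}
\usepackage{amssymb,amsmath,amsthm}

\def\k{\mathbbm{k}}
\def\q{\mathbbm{q}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\D{\Delta}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\id{\operatorname{id}}
\def\ord{\operatorname{ord}}
\def\Hom{\operatorname{Hom}}
\def\Qu{\mathrm{Q}\mathbf{u}_{q}(\mathfrak{g})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quasi-Frobenius-Lusztig kernels from an ordinary double]{Quasi-Frobenius-Lusztig kernels from an ordinary Drinfeld double}
\author{Claude}
\date{Autonomous unpublished manuscript}

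\begin{abstract}
In \cite{LVZ}, the Drinfeld double of the half small quasi-quantum group $A_q(\g)$ was presented by generators and relations. We give a short proof of this presentation by locating the double inside a twisted quotient of the double of an ordinary Hopf algebra. We also decide exactly when it is twist equivalent to a Hopf algebra.
\end{abstract}
\maketitle

\section{Introduction}

A quasi-Hopf algebra carries a coproduct that is coassociative only up to conjugation. The class of such algebras is closed under twisting \cite{Dr}, an operation which leaves the tensor category of representations unchanged. Twisting can nevertheless lead to new examples, because a subalgebra which is not stable under the original coproduct may be stable under the twisted one. Finite dimensional quasitriangular examples are of particular interest, among other reasons for their expected role in logarithmic conformal field theory \cite{GLO,Ne}.

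Let $\g$ be a simple Lie algebra and $q$ a root of unity of order $n^2$. Etingof and Gelaki \cite{EG1} found a quasi-Hopf subalgebra $A_q(\g)$ in a twist $H_J$ of the small quantum Borel algebra $H$. Following the treatment of $\mathfrak{sl}_2$ by Liu \cite{Liu}, Liu, Van Oystaeyen and Zhang introduced the quasi-Frobenius-Lusztig kernel $\Qu$ by generators and relations. Their main theorem \cite[Thm.~5.3]{LVZ} states that $D(A_q(\g))\cong\Qu$ as quasi-Hopf algebras, for every $\g$ and every $n\geq4$. The proof describes the nonassociative dual of $A_q(\g)$ by a quiver, verifies the Serre relations there case by case, and then evaluates Schauenburg's formulas \cite{Sch} for the double. The later computation of related doubles in \cite{GLO} also works with a nonassociative dual.

The purpose of this paper is to prove the theorem without these computations. We form the ordinary double $D(H)$, set certain central group-like elements equal to $1$, and twist the quotient $U$ by the same $J$. The generators of $\Qu$ turn out to be monomials in the usual generators of $U$. Their relations are the usual relations of $U$, and their coproducts are obtained by conjugating with $J$. The key point is a two-line formula for the twisted $R$-matrix: its first legs lie in $A_q(\g)$, and its second legs supply exactly the remaining generators. The universal property of the double and a dimension count then finish the proof. We use no result of \cite{LVZ} or \cite{Liu}. Besides generalities on twists and doubles, we quote only the classical description of $H$.

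The closest earlier work is \cite{EG2}. There the center of $\operatorname{Rep}A_q(\g)$ is obtained from that of $\operatorname{Rep}H$ by taking a centralizer and de-equivariantizing. This gives a twist equivalence between $D(A_q(\g))$ and $\mathbf u_q(\g)$ under coprimality conditions on $n$. Our quotient and our subalgebra are algebraic counterparts of those two steps, although we do not need the categorical theory. The device of finding a quasitriangular subalgebra in a twisted quantum group has been used for other algebras by Negron \cite{Ne}; see also \cite{GLO}.

Two points in \cite{LVZ} need correction. First, the printed presentation omits the nilpotency relations for the nonsimple root vectors. They are used implicitly in the dimension count \cite[Lem.~5.2]{LVZ}, and the theorem fails without them (Remark \ref{rem:roots}), so we include them. Second, some of the kernels said there to be inequivalent to Hopf algebras are in fact twist equivalent to Hopf algebras (Remark \ref{rem:twist}).

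Section 2 collects the background, and Section 3 constructs $U$. In Section 4 we find $D(A_q(\g))$ inside $U_J$. The main result, Theorem \ref{thm:main}, follows in Section 5. Section 6, which is not needed for that proof, lists all pairs $(\g,n)$ for which $\Qu$ is not twist equivalent to a Hopf algebra. This settles parts (1) and (2) of \cite[Problem~6.5]{LVZ}.

The ground field $\k$ is algebraically closed of characteristic $0$, and $[x]$ is the integer part of $x$. We fix $n\geq4$ and a root of unity $q$ of order $n^2$, and put $\q=q^n$. All references to \cite{LVZ} are to the arXiv version of March 2013.

\section{Preliminaries}

We recall the construction of $A_q(\g)$ and the characterization of the double. The last subsection is used only in Section 6.

\subsection{Twists}
A twist of a quasi-bialgebra $(M,\D,\e,\phi)$ is an invertible $J\in M\otimes M$ with $(\e\otimes\id)J=(\id\otimes\e)J=1$. The quasi-bialgebra $M_J$ has the same algebra and counit as $M$, and
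$$\D_J=J\D(\cdot)J^{-1},\qquad \phi_J=(1\otimes J)(\id\otimes\D)(J)\,\phi\,(\D\otimes\id)(J^{-1})(J^{-1}\otimes1).$$
If $R$ is an $R$-matrix for $M$, then $R_J=J_{21}RJ^{-1}$ is one for $M_J$. Suppose that $M$ is a Hopf algebra, write $J=\sum J^1\otimes J^2$ and $J^{-1}=\sum\bar J^1\otimes\bar J^2$, and assume that $\beta_J=\sum J^1S(J^2)$ is invertible. Then $M_J$ is a quasi-Hopf algebra with
$$S_J=\beta_JS(\cdot)\beta_J^{-1},\qquad \alpha=\beta_J\sum S(\bar J^1)\bar J^2,\qquad \beta=1.$$
These facts are in \cite{Dr}.

\subsection{The half small quasi-quantum group}\label{ss:half}
Let $(a_{ij})$ be the $m\times m$ Cartan matrix of $\g$ and $C=(c_{ij})=(d_ia_{ij})$ its symmetrization, with $\min d_i=1$. We view $\Z^m$ as the root lattice, with basis $\epsilon_1,\dots,\epsilon_m$ and form $(a,b)=\sum c_{ij}a_ib_j$. Put $\Lambda=\{0,\dots,n-1\}^m$, and let $a'\in\Lambda$ be the remainder of $a$ modulo $n$. For commuting invertible elements $y_1,\dots,y_m$ we write $y^a=\prod y_i^{a_i}$.

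Grade the free algebra $\mathcal F=\k\langle\theta_1,\dots,\theta_m\rangle$ by $|\theta_i|=\epsilon_i$. For $u\in\mathcal F$, we denote by $u(y)$ the result of substituting $y_i$ for $\theta_i$. We use Lusztig's form \cite[Ch.~1]{Lu} in the following normalization: words of different lengths are orthogonal, and
\begin{equation}\label{form}
\langle\theta_{i_1}\cdots\theta_{i_k},\,\theta_{j_1}\cdots\theta_{j_k}\rangle=\sum_{\tau}\ \prod_{r<s,\ \tau(r)>\tau(s)}q^{-c_{j_rj_s}},
\end{equation}
where $\tau$ runs over the permutations with $i_{\tau(r)}=j_r$ for all $r$. Replacing $\tau$ by $\tau^{-1}$ shows that the form is symmetric. Its radical $I$ is a graded ideal, and $B=\mathcal F/I$ is the positive part of the small quantum group, a finite dimensional Nichols algebra of Cartan type. The ideal $I$ is generated by
\begin{equation}\label{ideal}
\sum_{r+s=1-a_{ij}}(-1)^s\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_{d_i}\theta_i^r\theta_j\theta_i^s\quad(i\neq j),\qquad \theta_\gamma^{\,l_\gamma}\quad(\gamma\text{ a positive root}).
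\end{equation}
Here the brackets are the symmetric Gaussian binomials at $q^{d_i}$, the $\theta_\gamma$ are root vectors, and $l_\gamma=\ord(q^{(\gamma,\gamma)})$. See \cite{An} and \cite[\S4]{AA}; the exceptional small orders do not occur, since $\ord(q^2)\geq8$. The list \eqref{ideal} serves only to write out the presentation, and our proof never uses it. We fix a homogeneous basis $\mathbf B$ of $B$ containing $1$ and the $\theta_i$, and let $\{x^\vee\mid x\in\mathbf B\}$ be the dual basis. Thus $|x^\vee|=|x|$, $1^\vee=1$ and $\theta_i^\vee=\theta_i$.

Let $T=\langle g_1,\dots,g_m\rangle\cong\Z_{n^2}^m$ and $t_i=\prod_jg_j^{c_{ij}}$. The small quantum Borel algebra is the Hopf algebra $H=B\rtimes T$. Its elements $g_i$ are group-like, and the images $e_i$ of the $\theta_i$ satisfy
$$g_ie_j=q^{\delta_{ij}}e_jg_i,\qquad\D(e_i)=e_i\otimes t_i+1\otimes e_i.$$
Let $1_b$, for $b\in\Z_{n^2}^m$, be the primitive idempotents of $\k T$, labelled so that $g_i1_b=q^{b_i}1_b$. Then $t^a1_b=q^{(a,b)}1_b$. Put $K_i=g_i^n$. The primitive idempotents of $\k[K_1,\dots,K_m]$ are $\one_a=\sum_{b'=a}1_b$, for $a\in\Lambda$, and this algebra contains
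\begin{equation}\label{aux}
H_i=\prod_jK_j^{c_{ij}},\qquad p_i=\sum_{a\in\Lambda,\ a_i=0}\one_a,\qquad\flat_i=\sum_{a\in\Lambda}q^{-(\epsilon_i,a)}\one_a.
\end{equation}
Since $t_i^n=H_i=\flat_i^{-n}$, the element $\sigma_i=t_i\flat_i$ satisfies $\sigma_i^n=1$. The twist of Etingof and Gelaki has coefficients $J(a,b)=q^{(a,b'-b)}$, so it can be written in three ways:
\begin{equation}\label{J}
J=\sum_{a,b\in\Z_{n^2}^m}J(a,b)\,1_a\otimes1_b=\sum_bt^{b'-b}\otimes1_b=\sum_a1_a\otimes\sigma^{-a}.
\end{equation}

\begin{definition}
The \emph{half small quasi-quantum group} $A=A_q(\g)$ is the subalgebra of $H_J$ generated by the $K_i$ and the $e_i$.
\end{definition}

The elements $\one_ax(e)$, with $a\in\Lambda$ and $x\in\mathbf B$, form a basis of $A$, so $\dim A=n^m\dim B$. By \cite{EG1}, $A$ is a quasi-Hopf subalgebra of $H_J$; Proposition \ref{prop:coalg} proves this again.

\subsection{Drinfeld doubles}
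The double of a quasi-Hopf algebra represents the center of its module category \cite{Maj}, and it has explicit realizations in \cite{HN} and \cite{Sch}. We need only its dimension and the universal property by which Hausser and Nill characterize it. (They write over $\mathbb C$, but their argument does not depend on the field.)

\begin{theorem}[{\cite[Thm.~A]{HN}}]\label{thm:HN}
Let $M$ be a finite dimensional quasi-Hopf algebra. Then $D(M)$ is a quasitriangular quasi-Hopf algebra of dimension $(\dim M)^2$, and the pair $(P,R_P)=(D(M),R_{D(M)})$ has the following properties:
\begin{enumerate}
\item[(i)] $M$ is a quasi-Hopf subalgebra of $P$, and $R_P\in M\otimes P$;
\item[(ii)] $P$ is generated by $M$ and the elements $(\varphi\otimes\id)(R_P)$, $\varphi\in M^*$.
\end{enumerate}
For any quasitriangular quasi-Hopf algebra $(P,R_P)$ with these properties, there is a morphism of quasi-bialgebras $\pi:D(M)\to P$ with $\pi|_M=\id$ and $(\id\otimes\pi)(R_{D(M)})=R_P$.
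\end{theorem}

For the Hopf algebra $H$ we use Drinfeld's original construction \cite[IX.4]{Ka}. The double $D(H)$ contains $H$ and $H^{*\mathrm{cop}}$ as Hopf subalgebras, multiplication $H\otimes H^*\to D(H)$ is bijective, and the $R$-matrix is the canonical element $R\in H\otimes H^*$. Applying $\varphi\otimes\id$ to $R\D(x)=\D^{\mathrm{op}}(x)R$ gives the commutation rule
\begin{equation}\label{cross}
\sum\varphi(-\,x_{(1)})\,x_{(2)}=\sum x_{(1)}\,\varphi(x_{(2)}\,-)\qquad(x\in H,\ \varphi\in H^*).
\end{equation}

\subsection{$3$-cocycles}
Identify $\mathbb Q/\Z$ with the roots of unity in $\k$ in such a way that $1/n$ corresponds to $\q$. For a finite abelian group $X$ this identifies $H^3(X,\mathbb Q/\Z)$ with $H^3(X,\k^*)$. Given $y,z\in\Hom(X,\mathbb Q/\Z)$, let $\tilde z:X\to[0,1)$ lift $z$, and let $\{y,z\}$ be the class of the $3$-cocycle
$$(\lambda,\mu,\nu)\mapsto y(\lambda)\,[\tilde z(\mu)+\tilde z(\nu)].$$

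\begin{lemma}\label{lem:cup}
The symbol $\{y,z\}$ is biadditive, symmetric and natural in $X$. If $X=\Z_r$ and $y(1)=1/r$, then $\{y,y\}$ has order $r$.
\end{lemma}
\begin{proof}
The connecting map $\partial:H^k(X,\mathbb Q/\Z)\to H^{k+1}(X,\Z)$ is bijective for $k\geq1$. We have $\{y,z\}=y\cup\partial z$, hence $\partial\{y,z\}=\partial y\cup\partial z$. Now cup products in even degrees commute, and $H^*(\Z_r,\Z)=\Z[\partial y]/(r\,\partial y)$.
\end{proof}

\section{The Hopf algebra $U$}

This section involves ordinary Hopf algebras only. The computations are standard, and we include them to fix all conventions.

Let $\chi_i$ be the character of $H$ with $\chi_i(g_j)=q^{\delta_{ij}}$ and $\chi_i(e_j)=0$. The $\chi_i$ generate a group $\Z_{n^2}^m$, and $\chi^a(1_b)=\delta_{ab}$. Let $f_i\in H^*$ vanish outside degree $\epsilon_i$ and satisfy $f_i(ge_i)=1$ for all $g\in T$.

\begin{lemma}\label{lem:dual}
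We have $u(f)=0$ for all $u\in I$. The basis of $H^*$ dual to $\{1_bx(e)\}$ is $\{\chi^bx^\vee(f)\}$, so that
\begin{equation}\label{R}
R=\sum_{b\in\Z_{n^2}^m,\ x\in\mathbf B}1_bx(e)\otimes\chi^bx^\vee(f).
\end{equation}
\end{lemma}
\begin{proof}
Both assertions follow from the identity
$$\big(\chi^bu(f)\big)\big(g\,w(e)\big)=\chi^b(g)\langle u,w\rangle\qquad(u,w\in\mathcal F,\ g\in T).$$
Since $(\chi^b\otimes\id)\D(g\,w(e))=\chi^b(g)\,g\,w(e)$, we may assume $b=0$. Let $u$ and $w$ be the words in \eqref{form}. An iterated coproduct of $e_j$ is a sum of tensors having $e_j$ in one slot, $1$ in the earlier slots and $t_j$ in the later ones. A term of the iterated coproduct of $g\,w(e)$ survives $f_{i_1}\otimes\cdots\otimes f_{i_k}$ only if each slot receives exactly one letter, and the slot $\tau(r)$ of $e_{j_r}$ satisfies $i_{\tau(r)}=j_r$. In particular, words of different lengths give $0$. In slot $\tau(r)$, the group elements to the right of $e_{j_r}$ are the $t_{j_s}$ with $s>r$ and $\tau(s)<\tau(r)$. Moving each to the left contributes $q^{-c_{j_rj_s}}$, and we obtain \eqref{form}.
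\end{proof}

\begin{lemma}\label{lem:DH}
In $D(H)$ the elements $\chi_it_i^{-1}$ are central and group-like, and
$$g_if_j=q^{-\delta_{ij}}f_jg_i,\qquad e_if_j-f_je_i=\delta_{ij}(t_i-\chi_i^{-1}),\qquad\D(f_i)=f_i\otimes1+\chi_i^{-1}\otimes f_i.$$
\end{lemma}
\begin{proof}
By its definition, $f_j(xy)=\e(x)f_j(y)+f_j(x)\chi_j^{-1}(y)$. This gives the coproduct. It also gives the two relations, on putting $\varphi=f_j$ and $x=g_i,e_i$ in \eqref{cross}. For $\varphi=\chi_j$ the same rule gives $\chi_jg_i=g_i\chi_j$ and $\chi_je_i=q^{c_{ij}}e_i\chi_j$. Evaluation on $ge_i$ shows that $\chi_jf_i=q^{-c_{ij}}f_i\chi_j$. Hence the group-like elements $\chi_j$ and $t_j$ conjugate all generators of $D(H)$ in the same way.
\end{proof}

We may therefore form the quasitriangular Hopf algebra
$$U=D(H)/(\chi_i^n-t_i^n\mid1\leq i\leq m).$$
By Lemma \ref{lem:dual}, the elements $x(e)g^a\chi^by(f)$, with $x,y\in\mathbf B$ and $a,b\in\Z_{n^2}^m$, form a basis of $D(H)$. The central group $\langle\chi_i^nt_i^{-n}\rangle\cong\Z_n^m$ permutes this basis, and each orbit has exactly one member with $b\in\Lambda$. So $U$ has the basis
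\begin{equation}\label{basisU}
x(e)\,g^a\chi^b\,y(f)\qquad(x,y\in\mathbf B,\ a\in\Z_{n^2}^m,\ b\in\Lambda).
\end{equation}
In particular $H$ is a Hopf subalgebra of $U$, and $A\subset H_J\subset U_J$.

\section{The Drinfeld double of $A_q(\g)$}

Let $P$ be the subalgebra of $U$ generated by
\begin{equation}\label{gens}
K_i=g_i^n,\qquad\hat K_i=t_i^{n-1}\chi_i^{-1},\qquad E_i=e_i,\qquad F_i=-t_i^{-1}f_i.
\end{equation}
It contains $A$, and $H_i^{-1}\hat K_i=t_i^{-1}\chi_i^{-1}$. We examine in turn its algebra structure, its coproduct and its $R$-matrix.

\begin{proposition}\label{prop:alg}
The following relations hold in $P$:
\begin{gather}
\text{all }K_i,\hat K_j\text{ commute},\qquad K_i^n=1,\qquad\hat K_i^n=H_i^{-2},\label{r1}\\
K_iE_j=\q^{\delta_{ij}}E_jK_i,\qquad K_iF_j=\q^{-\delta_{ij}}F_jK_i,\label{r2}\\
\hat K_iE_j=\q^{c_{ij}}q^{-2c_{ij}}E_j\hat K_i,\qquad\hat K_iF_j=\q^{-c_{ij}}q^{2c_{ij}}F_j\hat K_i,\label{r3}\\
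F_jE_i-q^{-c_{ij}}E_iF_j=\delta_{ij}(1-H_i^{-1}\hat K_i),\label{r4}\\
u(E)=u(F)=0\qquad(u\in I).\label{r5}
\end{gather}
Moreover, the $(\dim A)^2$ elements
\begin{equation}\label{mon}
x(E)\,K^a\hat K^b\,y(F)\qquad(x,y\in\mathbf B,\ a,b\in\Lambda)
\end{equation}
are linearly independent.
\end{proposition}
\begin{proof}
We have $\hat K_i^n=t_i^{-n}\chi_i^{-n}=t_i^{-2n}$, and $\hat K_i$ differs from $t_i^{n-2}$ by a central factor. This gives \eqref{r1}--\eqref{r3}. Multiplying the commutator relation of Lemma \ref{lem:DH} on the left by $t_j^{-1}$ gives \eqref{r4}. For a word $u=\theta_{i_1}\cdots\theta_{i_k}$ we have
\begin{equation}\label{Ff}
u(F)=(-1)^kq^{-\sum_{r<s}c_{i_ri_s}}\,t^{-|u|}u(f).
\end{equation}
As $C$ is symmetric, the scalar depends only on $|u|$. So \eqref{Ff} extends to all homogeneous $u$, and \eqref{r5} follows from Lemma \ref{lem:dual}. It also follows that each element \eqref{mon} is a nonzero multiple of a basis element \eqref{basisU}. That basis element determines $x$ and $y$, then $b$ through the exponent of $\chi$, and then $a$.
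\end{proof}

\begin{proposition}\label{prop:coalg}
Both $A$ and $P$ are quasi-Hopf subalgebras of $U_J$. The elements $K_i,\hat K_i$ are group-like and are inverted by $S_J$, the counit vanishes on $E_i,F_i$, and
\begin{gather}
\phi_J=\sum_{a,b,c\in\Lambda}\prod_{i,j}\q^{-c_{ij}a_i[\frac{b_j+c_j}{n}]}\,\one_a\otimes\one_b\otimes\one_c,\label{c1}\\
\alpha=\sum_{a\in\Lambda}\prod_{i,j}\q^{c_{ij}a_i[\frac{n-1+a_j}{n}]}\,\one_a,\qquad\beta=1,\label{c2}\\
\D_J(E_i)=E_i\otimes\flat_i^{-1}+1\otimes(1-p_i)E_i+H_i^{-1}\otimes p_iE_i,\label{c3}\\
\D_J(F_i)=F_i\otimes\flat_i+H_i^{-1}\hat K_i\otimes F_i(1-p_i)+\hat K_i\otimes F_ip_i,\label{c4}\\
S_J(E_i)=-\big(\alpha(1-p_i)E_i+H_i\alpha p_iE_i\big)\flat_i\alpha^{-1},\label{c5}\\
S_J(F_i)=-\big(H_i\hat K_i^{-1}\alpha F_i(1-p_i)+\hat K_i^{-1}\alpha F_ip_i\big)\flat_i^{-1}\alpha^{-1}.\label{c6}
\end{gather}
\end{proposition}
\begin{proof}
Since $K_i$ and $\hat K_i$ commute with $T$, the twist does not change their coproducts or antipodes. As $J(a,b)$ is multiplicative in $a$, the coefficient of $1_a\otimes1_b\otimes1_c$ in $\phi_J$ and that of $1_a$ in $\alpha$ are
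$$\frac{J(a,b+c)}{J(a,b)J(a,c)}=q^{(a,\,(b+c)'-b'-c')}\qquad\text{and}\qquad\frac{J(a,-a)}{J(-a,a)}=q^{(a,\,a'+(-a)')}.$$
These are \eqref{c1} and \eqref{c2}.

Suppose that $y\in U$ has degree $\nu$, in the sense that $y1_b=1_{b+\nu}y$ for all $b$. The last two expressions in \eqref{J} give
$$J(y\otimes1)J^{-1}=y\otimes\sigma^{-\nu},\qquad J(1\otimes y)J^{-1}=\sum_bt^{(b+\nu)'-b'-\nu}\otimes y1_b.$$
For $\nu=\epsilon_i$ the power of $t$ is $H_i^{-1}$ if $b'_i=n-1$, and $1$ otherwise. For $\nu=-\epsilon_i$ it is $H_i$ if $b'_i=0$, and $1$ otherwise. Applying this to
$$\D(E_i)=E_i\otimes t_i+1\otimes E_i,\qquad\D(F_i)=F_i\otimes t_i^{-1}+H_i^{-1}\hat K_i\otimes F_i$$
yields \eqref{c3} and \eqref{c4}. The axiom $\sum S_J(y_{(1)})\alpha y_{(2)}=\e(y)\alpha$ for $\D_J$, with $y=E_i,F_i$, then reads \eqref{c5} and \eqref{c6}. The formulas show that $A$ and $P$ are quasi-Hopf subalgebras.
\end{proof}

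The next proposition explains the choice of the quotient $U$.

\begin{proposition}\label{prop:R}
The $R$-matrix $R_J$ of $U_J$ lies in $A\otimes P$, and $P$ is generated by $A$ and the elements $(\varphi\otimes\id)(R_J)$, $\varphi\in A^*$.
\end{proposition}
\begin{proof}
By \eqref{J} we have $J_{21}=\sum_b1_b\otimes t^{b'-b}$ and $J^{-1}=\sum_c1_c\otimes\sigma^c$. Since $1_bx(e)=x(e)1_{b-|x|}$, formula \eqref{R} gives
$$R_J=\sum_{b\in\Z_{n^2}^m,\ x\in\mathbf B}1_bx(e)\otimes t^{b'-b}\chi^b\,x^\vee(f)\,\sigma^{b-|x|}.$$
In $U$ we have $t^{b'-b}=\chi^{b'-b}$ and $\sigma^b=\sigma^{b'}$. Thus the second factor depends on $b$ only through $b'$, and
$$R_J=\sum_{a\in\Lambda,\ x\in\mathbf B}\one_ax(e)\otimes R_{a,x},\qquad R_{a,x}=\chi^ax^\vee(f)\,\sigma^{a-|x|}.$$
The first factors now run through a basis of $A$. By \eqref{Ff} and $\sigma_i=t_i\flat_i$, the element $R_{a,x}$ is a nonzero multiple of $t^a\chi^a\,x^\vee(F)\,\flat^{a-|x|}$. This lies in $P$, because $t_i\chi_i=H_i\hat K_i^{-1}$. Finally, $R_{\epsilon_i,1}=H_i\hat K_i^{-1}\flat_i$, and $R_{0,\theta_i}$ is a nonzero multiple of $F_i\flat_i^{-1}$. Together with $A$, these elements generate $P$.
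\end{proof}

\begin{corollary}\label{cor:double}
There is an isomorphism of quasitriangular quasi-Hopf algebras $D(A)\cong(P,R_J)$ which is the identity on $A$.
\end{corollary}
\begin{proof}
The element $R_J$ is invertible in $U\otimes U$, hence in the finite dimensional subalgebra $P\otimes P$. It satisfies the $R$-matrix axioms for $P$ because it does so for $U_J$. By Propositions \ref{prop:coalg} and \ref{prop:R}, Theorem \ref{thm:HN} gives a morphism $\pi:D(A)\to P$, which is surjective by property (ii). By Proposition \ref{prop:alg}, $\dim P\geq(\dim A)^2=\dim D(A)$, so $\pi$ is bijective.

If $(S,\alpha,\beta)$ is an antipode on a quasi-bialgebra, every other antipode has the form $(zS(\cdot)z^{-1},z\alpha,\beta z^{-1})$ with $z$ invertible \cite[Prop.~1.1]{Dr}. Here $\beta=1$ on both sides, so $z=1$ and $\pi$ preserves the antipode.
\end{proof}

\section{Presentation of quasi-Frobenius-Lusztig kernels}

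It remains to observe that the relations found above are complete.

\begin{definition}\label{def:Q}
The \emph{quasi-Frobenius-Lusztig kernel} $\Qu$ is the algebra with generators $E_i,F_i,K_i,\hat K_i$ $(1\leq i\leq m)$ and relations \eqref{r1}--\eqref{r5}. Its reassociator, coproduct, counit, antipode and elements $\alpha,\beta$ are given by the formulas of Proposition \ref{prop:coalg}. Here the $\one_a$ are the idempotents of $\k[K_1,\dots,K_m]$ with $K_i\one_a=\q^{a_i}\one_a$ and $\sum_a\one_a=1$, and $H_i,p_i,\flat_i$ are as in \eqref{aux}.
\end{definition}

By \eqref{ideal}, relation \eqref{r5} amounts to the Serre relations for the $E_i$ and for the $F_i$, together with $E_\gamma^{l_\gamma}=F_\gamma^{l_\gamma}=0$ for all positive roots $\gamma$, where $E_\gamma=\theta_\gamma(E)$ and $F_\gamma=\theta_\gamma(F)$. Thus Definition \ref{def:Q} consists of formulas (5.1)--(5.16) of \cite{LVZ} and the relations for the nonsimple roots.

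\begin{lemma}\label{lem:dim}
The assignment \eqref{gens} is an isomorphism of algebras $\Qu\to P$. In particular, $\dim\Qu=(\dim A_q(\g))^2$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:alg} it defines a surjective homomorphism. Relations \eqref{r2}--\eqref{r4} let us move every $E_i$ to the left and every $F_i$ to the right. By \eqref{r1} and \eqref{r5}, the elements \eqref{mon} therefore span $\Qu$. Their images in $P$ are linearly independent.
\end{proof}

\begin{theorem}\label{thm:main}
For every simple Lie algebra $\g$ and every $n\geq4$, Definition \ref{def:Q} defines a quasi-Hopf algebra, and $D(A_q(\g))\cong\Qu$ as quasi-Hopf algebras.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:coalg}, the structure in Definition \ref{def:Q} is the one transported from $P$ along the isomorphism of Lemma \ref{lem:dim}. Now apply Corollary \ref{cor:double}.
\end{proof}

\begin{remark}\label{rem:roots}
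The relations for the nonsimple roots cannot be dropped. Take $\g=\mathfrak{sl}_3$, $n=5$ and $l=25$. The simply connected De Concini-Kac quantum group has generators $e_i,f_i,g_i^{\pm1}$, which we scale so that $[e_i,f_i]=t_i-t_i^{-1}$. It is free over its central subalgebra $\k[e_\gamma^l,f_\gamma^l,g_i^{\pm l}]$, whose generators are algebraically independent \cite{DKP}. In its quotient by the elements $e_i^l$, $f_i^l$ and $g_i^l-1$, the powers of $e_{\epsilon_1+\epsilon_2}^l$ are therefore linearly independent. In that quotient the elements \eqref{gens}, with $\chi_i=t_i$, satisfy relations (5.1)--(5.7) of \cite{LVZ}. So those relations alone define an infinite dimensional algebra.
\end{remark}

\section{Twist equivalence}

We now use the presentation to decide when the reassociator can be removed. The use of one-dimensional modules as an obstruction comes from \cite{Liu,LVZ}. For the converse we study the reassociator on the whole group generated by the $K_i$ and $\hat K_i$, as is done for twisted doubles of abelian groups in \cite{MN,LN,LL}.

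\begin{definition}
A quasi-Hopf algebra is \emph{genuine} if none of its twists is isomorphic, as a quasi-bialgebra, to a Hopf algebra.
\end{definition}

\begin{theorem}\label{thm:genuine}
The quasi-Hopf algebra $\Qu$ is genuine if and only if there are a positive divisor $r$ of $n$ and a vector $v\in\Z^m$ such that
\begin{equation}\label{crit}
2Cv\equiv0\quad\text{and}\quad(v,v)\not\equiv0\pmod r.
\end{equation}
\end{theorem}
\begin{proof}
Let $G$ be the group generated by the $K_i$ and $\hat K_i$, and let $X$ be its character group. Identify $\k G$ with the functions on $X$, and $G$ with $\Hom(X,\mathbb Q/\Z)$. By \eqref{c1}, the reassociator $\phi$ is a $3$-cocycle on $X$ with class $-\kappa$, where
$$\kappa=\sum_{i,j}c_{ij}\{K_i,K_j\}.$$

Suppose that $r\mid n$ and that \eqref{crit} holds. Put $\zeta=\q^{n/r}$. For $k\in\Z_r$, the formulas
$$\rho_k(K_i)=\zeta^{kv_i},\qquad\rho_k(\hat K_i)=\rho_k(H_i),\qquad\rho_k(E_i)=\rho_k(F_i)=0$$
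respect \eqref{r1}--\eqref{r5}, because $\rho_k(H_i)^2=\rho_k(H_i)^n=1$. The resulting characters of $\Qu$ satisfy $(\rho_k\otimes\rho_l)\D=\rho_{k+l}$. If a twist $W$ had $\phi_W=1$, the cochain $(\rho_k\otimes\rho_l)(W)$ would trivialize the pullback of $\phi$ to $\Z_r$. But $\kappa$ pulls back to $(v,v)\{y,y\}$ with $y(1)=1/r$, which is nonzero by Lemma \ref{lem:cup}. Hence $\Qu$ is genuine.

Now suppose that \eqref{crit} has no solution with $r\mid n$. We claim that for any $r\geq1$ and any homomorphism $G\to\Z_r$, with $K_i\mapsto v_i$, we have $r\mid(v,v)$. Write $r=dk$ with $d=\gcd(n,r)$. The relations $K_i^n=1$ give $v=ku$ with $u\in\Z^m$, and the relations $\hat K_i^n=H_i^{-2}$ give $d\mid2kCu$. So $d/\gcd(d,k)$ divides both $n$ and $2Cu$, and by assumption it divides $(u,u)$. Thus $d\mid k(u,u)$, and $r\mid k^2(u,u)=(v,v)$.

Write $G$ as a direct product of cyclic groups $\langle y_j\rangle$ of orders $r_j$, and define $v^j\in\Z^m$ by $K_i=\prod_jy_j^{v^j_i}$. By Lemma \ref{lem:cup},
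$$\kappa=\sum_j(v^j,v^j)\{y_j,y_j\}+\sum_{j<l}2(v^j,v^l)\{y_j,y_l\},$$
and $\{y_j,y_l\}$ is killed by $r_{jl}=\gcd(r_j,r_l)$. The claim for the $j$-th projection gives $r_j\mid(v^j,v^j)$. The claim for the sum of the $j$-th and $l$-th projections modulo $r_{jl}$ then gives $r_{jl}\mid2(v^j,v^l)$. Therefore $\kappa=0$. A normalized $2$-cochain on $X$ with coboundary $\phi^{-1}$ is a twist $W\in\k G\otimes\k G$ with $\phi_W=1$, and $\Qu_W$ is a Hopf algebra.
\end{proof}

In the following list, $B_m$ means $\mathfrak{so}_{2m+1}$ and $C_m$ means $\mathfrak{sp}_{2m}$.

\begin{corollary}\label{cor:list}
The quasi-Hopf algebra $\Qu$ is genuine exactly in the following cases:
\begin{enumerate}
\item type $A_m$, with $m$ odd and $2N\mid n$, where $N$ is the largest power of $2$ dividing $m+1$;
\item type $B_m$ or $E_7$, with $4\mid n$;
\item type $C_m$ or $D_m$, with $m\equiv2\pmod4$ and $4\mid n$, or with $m$ odd and $8\mid n$.
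\end{enumerate}
In particular, it is never genuine in types $E_6$, $E_8$, $F_4$ and $G_2$.
\end{corollary}
\begin{proof}
Condition \eqref{crit} implies $r\mid2(v,v)$, so we may replace $r$ by its $2$-part $2N$. Let $L$ be the root lattice and $L^*$ its dual, and put $x=v/N$. The condition becomes: $x\in L^*$, $Nx\in L$, and $N(x,x)$ is odd. Since $L$ is even, this depends only on the class of $x$ in $L^*/L$, and it forces that class to have order exactly $N>1$. We read off the possible $N$ from the standard data on root lattices \cite[Ch.~4]{CS}.

In type $A_m$ the group $L^*/L$ is cyclic of order $m+1$, with a generator of norm $m/(m+1)$. The admissible classes are the generators of its $2$-part, if that part is nontrivial. In type $B_m$ we have $L\cong A_1^{\oplus m}$, so $N=2$. In type $E_7$ the only nonzero class has norm $3/2$, so $N=2$ again.

In types $C_m$ and $D_m$ we have $L\cong D_m$. One nonzero class has order $2$ and norm $1$, and is not admissible. The other two have norm $m/4$, and their order is $4$ for odd $m$ and $2$ for even $m$. This gives (3), and it excludes $F_4$, where $L\cong D_4$. In types $E_6$, $E_8$ and $G_2$ the group $L^*/L$ has odd order.
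\end{proof}

\begin{remark}\label{rem:twist}
Corollary \ref{cor:list} is consistent with \cite{EG2}, and in type $A_1$ with the case $s=2$ of \cite[Thm.~1.1]{Liu}. It contradicts parts of \cite[Thms.~6.2 and 6.3]{LVZ}, for instance the assertion that $3\mid n$ suffices in types $A_2$ and $E_6$. The argument given there for type $A_m$ evaluates the cocycle on a group $\Z_{m+1}^m$, whereas the tensor powers of the chosen one-dimensional module form only a cyclic group. In type $A_2$ that module has $r=3$ and $v=(1,2)$. Then $(v,v)=6$, and the obstruction vanishes.
\end{remark}

\end{document}
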